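\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\SB}{\mathcal{B}}
\newcommand{\SN}{\mathcal{N}}
\newcommand{\SU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Etale}{J^{\mathrm{germs}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\RD}{\operatorname{R}}
\newcommand{\pfstep}[1]{\par\smallskip\noindent\emph{#1.}}

\begin{document}

\title{Wrinkling along level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fokma, del Pino and Toussaint showed that any section of a jet bundle can be approximated by a wrinkled submersion into the \'etale space of germs of sections. Their argument combines a triangulation, two applications of holonomic approximation, and the gluing and chopping constructions of Eliashberg and Mishachev.

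We give a direct proof of this theorem, and of its parametric and relative version, that uses none of these tools. It rests on two observations:
\begin{itemize}
\item A section of a linear jet bundle is a sum of holonomic sections with functions as coefficients.
\item Explicit wrinkles along finitely many level sets turn each coefficient into a multi-valued function with small derivatives.
\end{itemize}
\end{abstract}
\maketitle

\section{Introduction}

In \cite{EM1}, Eliashberg and Mishachev showed that submersions satisfy the h-principle on closed manifolds once a simple singularity, the wrinkle, is allowed. Fokma, del Pino and Toussaint \cite{FPT} extended the underlying construction to jets of any order. Their main theorem says that every formal section is close to a multi-valued holonomic one whose projection to the base has only wrinkles. They use it to construct Haefliger microbundles with transverse geometry and to study the corresponding classifying spaces.

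The purpose of this article is to give an elementary proof of that theorem. Apart from partitions of unity and tubular neighborhoods, we need only Sard's theorem and the fact that manifolds embed in Euclidean space. No h-principle is used, and each wrinkle is put in normal form by an explicit rescaling.

\subsection{Approximation by wrinkled submersions}

Throughout, $M$ is a manifold of dimension $m\geq 1$, not necessarily compact, $\Psi\to M$ is a fiber bundle, and $r\geq 0$ is an integer. Sections and functions are smooth. We write $\Etale\Psi$ for the \'etale space of germs of sections, $p_b$ for its projection to $M$, and $p_r$ for its projection to $J^r\Psi$. The remaining terminology is recalled in Section~\ref{sec:prelim}. The following is the main theorem of \cite[Section 1.1]{FPT}.

\begin{theorem}\label{thm:main}
Let $F:M\to J^r\Psi$ be a section. Fix open neighborhoods $\SN\subset J^r\Psi$ of $F(M)$ and $\SU\subset M\times M$ of the diagonal. Then there is a wrinkled submersion $G:M\to\Etale\Psi$ such that $g=p_b\circ G$ is a wrinkled submersion and:
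\begin{enumerate}
\item[(a)] $p_r\circ G$ takes values in $\SN$,
\item[(b)] the graph of $g$ lies in $\SU$, and
\item[(c)] a homotopy of formal submersions joins the regularized differential of $g$ to $j^1(\id)$.
\end{enumerate}
\end{theorem}

By (a), the jet $p_rG(x)$ is close to $F(g(x))$, and by (b) the latter is close to $F(x)$. Thus $p_r\circ G$ approximates $F$, and $g$ approximates the identity, in the strong $C^0$-topology.

\subsubsection{Families}
Let $K$ be a compact manifold, possibly with boundary, and let $F_k:M\to J^r\Psi$ be a smooth family of sections indexed by $k\in K$. Write $F^0_k$ for the section of $\Psi$ underlying $F_k$.

\begin{theorem}\label{thm:param}
Suppose that $F_k(x)=j^r_xF^0_k$ for all $(x,k)$ near a closed set $L\subset M\times K$. Fix $\SU$ as above and an open set $\SN\subset J^r\Psi\times K$ containing all the points $(F_k(x),k)$. Then there is a fibered wrinkled submersion $G:M\times K\to\Etale(\Psi\times K)$, covering a fibered wrinkled submersion $g$ of $M\times K$, whose slices $G_k:M\to\Etale\Psi$ and $g_k:M\to M$ satisfy:
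\begin{enumerate}
\item[(a)] $(p_rG_k(x),k)\in\SN$ everywhere, and $G_k(x)=[F^0_k]_x$ near $L$,
\item[(b)] the graph of each $g_k$ lies in $\SU$, and
\item[(c)] the family of regularized differentials of the $g_k$ is joined to the constant family $j^1(\id)$ by a homotopy of families of formal submersions that is stationary near $L$.
\end{enumerate}
\end{theorem}

Here $G_k(x)$ is the restriction of the germ $G(x,k)$ to $M\times\{k\}$. Since $G$ is continuous for the \'etale topology, so is each $G_k$, and the infinite jet of $G_k(x)$ depends continuously on $(x,k)$. The latter property is called Whitney continuity in \cite{FPT}. The parametric and relative theorem of \cite[Section 1.1.1]{FPT} is therefore the case $L=(M'\times K)\cup(M\times K')$.

\subsection{The idea of the proof}

One reduces at once to $\Psi=M\times\R^q$. Then $F=\sum_i\phi_i\,j^rf_i$ for suitable functions $\phi_i$ and maps $f_i:M\to\R^q$. By the Leibniz rule, $F$ differs from the holonomic section $j^r(\sum_i\phi_if_i)$ only by terms containing derivatives of the $\phi_i$. It thus suffices to replace each $\phi_i$ by a multi-valued function with nearly the same values and with small derivatives.

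To do so, we round $\phi_i$ to a step function. This removes all derivatives, at the price of a jump along a closed hypersurface $S_i$. A partition of unity on $S_i$ splits the jump into many tiny pieces, each supported over a small disc. We realize one piece by crossing a fixed collar of $S_i$, and then return across the collar by means of one wrinkle. Finally, we shrink the wrinkles in the domain until they miss all the hypersurfaces $S_j$. The later steps then leave these wrinkles untouched.

\subsection{Relation to earlier work}

The use of sawtooth maps to approximate formal data by multi-valued holonomic data goes back to Thom \cite{Th}; see \cite{La} for the history. Folding back and forth across the collar of a hypersurface is due to Po\'enaru \cite{Po}. The closest precursor of our Lemma~\ref{lem:jump} is the zig-zag interpolation of del Pino and Toussaint \cite{PT}, which they use to extend a holonomic approximation over the top cells of a triangulation. Placing small wrinkles at staggered heights over a cover is the idea behind chopping \cite{EM1}. Splitting a formal section into simple summands, to be treated one at a time, is familiar from Nash \cite{Na} and Gromov \cite{Gr}, and was applied to holonomic approximation by \'Alvarez-Gavela \cite{AG}.

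The proofs in \cite{PT} and \cite{FPT} both begin by applying the holonomic approximation theorem \cite{EM2} along the codimension one skeleton of a triangulation. In \cite{FPT}, each top cell then requires a second, parametric, holonomic approximation, the gluing estimates of \cite[Lemma 2.3A]{EM1}, and the chopping of \cite[Lemma 2.1C]{EM1}. Families also require Thurston's jiggling. According to \cite{FPT}, similar results appear in a different language in \cite{CEM}; our comparison is with the arguments of \cite{PT,FPT}.

Our contribution is the observation that the decomposition $F=\sum_i\phi_i\,j^rf_i$, together with the shrinking of wrinkles, makes the skeleton unnecessary. All that remains is a single zig-zag construction, for the function that jumps from $0$ to $1$.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} contains the definitions. The zig-zag is built in Section~\ref{sec:hypersurface}. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof} and Theorem~\ref{thm:param} in Section~\ref{sec:families}.

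\section{Preliminaries: \'etale spaces and wrinkles}\label{sec:prelim}

We recall the notions appearing in the statements, following \cite{EM1,FPT}. We also check that wrinkles of a map into \'etale space can be detected in the base.

\subsection{\'Etale spaces}

The points of $\Etale\Psi$ are the germs $[f]_y$ of local sections $f$ of $\Psi$. It is a non-Hausdorff manifold in which each map $y\mapsto[f]_y$ is a smooth open embedding, so $p_b$ is a local diffeomorphism.

A \textbf{lift} of a smooth map $g:X\to M$ is a continuous map $G:X\to\Etale\Psi$ with $p_b\circ G=g$. Continuity means that $G$ is locally of the form
\[ [f]_g:x\longmapsto[f]_{g(x)} \]
for a local section $f$. In particular, the set where two lifts of $g$ agree is open. If $\Psi=M\times\R^q$ we speak of \textbf{$\R^q$-valued lifts}. Such lifts of $g$ can be added, and multiplied by real-valued lifts of $g$.

In $J^r(M,\R)$ we identify a number with the jet of the corresponding constant function. All norms on jet bundles are continuous fiberwise norms, and in the real-valued case we normalize them so that $|1|=1$.

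\subsection{Wrinkled submersions}

The \textbf{standard wrinkle} is the map
\[ W:\R^{m-1}\times\R\to\R^{m-1}\times\R,\qquad W(s,y)=\bigl(s,\;y^3+3(|s|^2-1)y\bigr), \]
considered near the closed unit ball $\D$. A map $g$ between $m$-manifolds has a \textbf{wrinkle} with \textbf{membrane} $D$ if there are coordinates near $D$ and near $g(D)$ in which $D=\D$ and $g=W$. It is a \textbf{wrinkled submersion} if it is a local diffeomorphism outside a locally finite family of pairwise disjoint membranes. The membranes then lie in pairwise disjoint open balls; in particular, wrinkles are not nested.

\begin{lemma}\label{lem:lift}
Every lift $G$ of a wrinkled submersion $g:M\to M$ is a wrinkled submersion.
\end{lemma}
\begin{proof}
Away from the membranes, $G$ is a local diffeomorphism. Let $D$ be a membrane. The last component of $W$ is strictly decreasing in $y$ on $\D$, so $g|_D$ is injective. Hence $\sigma=G\circ(g|_D)^{-1}$ is a continuous section of $p_b$ over the compact set $A=g(D)$.

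Cover $A$ by finitely many open sets $V_i$, with sections $f_i$ defined near $\overline{V_i}$, such that $\sigma(y)=[f_i]_y$ on $A\cap\overline{V_i}$. The set of $y\in\overline{V_i}\cap\overline{V_j}$ with $[f_i]_y\neq[f_j]_y$ is closed and misses $A$. Once these sets are removed, the $f_i|_{V_i}$ glue to one section $f$ near $A$. The lifts $G$ and $[f]_g$ agree on $D$, and hence near $D$. There $G$ is the composition of $g$ with the open embedding $y\mapsto[f]_y$, so it has a wrinkle.
\end{proof}

\subsubsection{Regularized differential}
A \textbf{formal submersion} of $M$ is a fiberwise isomorphism $TM\to TM$ covering some map $M\to M$. The matrix $dW$ is lower triangular, and only its last diagonal entry can vanish. We replace this entry by a positive function, changing it only in a small neighborhood of $\D$. Doing this in the model coordinates of each wrinkle of $g$ gives a formal submersion $\RD(g)$, the \textbf{regularized differential}. The possible positive functions form a convex set, so their choice does not affect the homotopy class.

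\subsubsection{Fibered wrinkles}
A map of $M\times K$ is \textbf{fibered} if it preserves the coordinate $k\in K$. A formal submersion is fibered if it commutes with the projection to $TK$. A \textbf{fibered wrinkled submersion} is a fibered map that is a wrinkled submersion, with model coordinates in which $\dim K$ of the components of $s$ form a chart of $K$. Its slices are wrinkled submersions, except at the parameters where a wrinkle is born or dies. The formal submersion $\RD(g)$ is then fibered, and its restriction to $TM$ is the family of regularized differentials of the slices.

If $K$ has boundary, we allow wrinkles to be cut off by it: the models are taken over the double of $K$ and restricted to $K$. The proof of Lemma~\ref{lem:lift} applies equally to fibered wrinkles, because $y\mapsto[f]_y$ commutes with the projections to $K$.

\section{Wrinkling along a hypersurface}\label{sec:hypersurface}

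We first write down a wrinkle that is thin in the domain but has fixed height in the target. We then stack copies of it in order to pass from the constant $0$ to the constant $1$ with small derivatives.

\subsection{A single wrinkle}

Fix a smooth function $\chi_0:\R\to[0,1]$ that equals $1$ on $(-\infty,1]$, vanishes on $[2,\infty)$, and has negative derivative in between. For $s\in\R^{m-1}$ and $\tau\in\R$ set
\[ \chi(s)=\chi_0(|s|^2),\qquad \zeta(\tau)=(\tau^3-3\tau)\,\chi_0(\tau^2). \]
The function $\zeta$ is odd and supported in $[-\sqrt2,\sqrt2]$, with $|\zeta|\leq2$ and $\zeta(-1)=2$. Moreover $\zeta'\geq0$ for $|\tau|\geq1$, since on $[1,\sqrt2]$ both terms given by the product rule are non-negative.

\begin{lemma}\label{lem:model}
For $0<\eta<1$, the map
\[ (s,t)\longmapsto(s,z),\qquad z=t+\chi(s)\,\zeta(t/\eta), \]
is a wrinkled submersion of $\R^{m-1}\times\R$ with a single membrane, which lies in $\{|t|<\eta\}$. Its regularized differential has the form
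\begin{equation}\label{eq:triangular}
\begin{pmatrix}\id&0\\ *&\gamma\end{pmatrix},\qquad\gamma>0.
\end{equation}
\end{lemma}
\begin{proof}
Write $\tau=t/\eta$. Outside the open set $O=\{\chi>0,\ |\tau|<1\}$ we have $\partial_tz\geq1$. On $O$,
\[ z=\chi\cdot\Bigl(\tau^3-3\Bigl(1-\frac{\eta}{3\chi}\Bigr)\tau\Bigr). \]
Let $\xi_0\in(1,2)$ be the solution of $\chi_0(\xi_0)=\eta/3$. For $\xi<2$, the functions $1-\eta/(3\chi_0(\xi))$ and $1-\xi/\xi_0$ have the same sign and vanish only at $\xi_0$, where both zeros are simple. Their quotient is therefore smooth and positive. Hence there is a smooth function $\kappa>0$ on $\{\chi>0\}$ with
\[ 1-\frac{\eta}{3\chi(s)}=\kappa(s)^2\,(1-|\tilde s|^2),\qquad\text{where }\tilde s=s/\sqrt{\xi_0}. \]
Setting $y=\tau/\kappa(s)$ and $\tilde z=z/(\chi(s)\kappa(s)^3)$, we find that on $O$
\[ \tilde z=y^3+3(|\tilde s|^2-1)y. \]
Both $(\tilde s,y)$ and $(\tilde s,\tilde z)$ are coordinate systems on $\{\chi>0\}\times\R$. The ball $\{|\tilde s|^2+y^2\leq1\}$ is the set $\{\tau^2\leq1-\eta/(3\chi)\}$, which lies in $O$. This proves the first claim. The two coordinate changes rescale $s$ by the same constant and are increasing in the last variable, which gives \eqref{eq:triangular}.
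\end{proof}

\subsection{Replacing a jump by wrinkles}

\begin{lemma}\label{lem:jump}
Let $S$ be a closed $(m-1)$-manifold with an open cover $\SB$, and let $T$ be a closed nowhere dense subset of $C=S\times\R$. Fix a norm on $J^r(C,\R)$ and a number $\delta>0$. Then there are a wrinkled submersion $w:C\to C$ and a real-valued lift $u$ of $w$ such that:
\begin{enumerate}
\item $w$ is the identity outside $S\times[0,1]$, and $\RD(w)$ is homotopic to the identity through formal submersions that equal the identity there;
\item the membranes of $w$ miss $T$;
\item if $Z$ is a point or a membrane, then $Z\cup w(Z)\subset B\times\R$ for some $B\in\SB$;
\item $u(s,t)$ is the germ of the constant $0$ for $t\leq0$, and of the constant $1$ for $t\geq1$;
\item for each $x\in C$ there is a number $c\in[0,1]$ with $|p_ru(x)-c|<\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose charts $B_1,\dots,B_n\cong\R^{m-1}$ of $S$, each contained in a member of $\SB$, whose open unit balls cover $S$. Let $\rho_1,\dots,\rho_n$ be a partition of unity subordinate to these balls. Let $\chi_j$ be the function $\chi$ in the chart $B_j$, extended by zero, so that $\chi_j=1$ on $\supp\rho_j$. Given a large integer $N$, we repeat these data $N$ times: for $1\leq j\leq nN$, the index of $B_j$, $\rho_j$ and $\chi_j$ is read modulo $n$.

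\pfstep{Stacking the wrinkles}
Put $\eta=1/(4nN)$ and $t_j=(4j-2)\eta$. The intervals $I_j=(t_j-2\eta,t_j+2\eta)$ are disjoint and their closures cover $[0,1]$. Define
\[ v(s,t)=\Bigl(s,\;t+\sum_{j=1}^{nN}\chi_j(s)\,\zeta\Bigl(\frac{t-t_j}{\eta}\Bigr)\Bigr). \]
The $j$th summand has compact support in $Q_j=B_j\times I_j$, and these boxes are disjoint. By Lemma~\ref{lem:model}, the map $v$ is a wrinkled submersion with one membrane $D_j$ in each $Q_j$. We have $v(Q_j)\subset B_j\times[-2,3]$. The matrices \eqref{eq:triangular} form a convex set, so linear interpolation of the last component of $v$, and of the matrix $\RD(v)$, joins $\RD(v)$ to the identity. This homotopy is supported in the boxes.

\pfstep{Defining the lift}
Fix a smooth function $\theta:\R\to[0,1]$ that vanishes for $t\leq1$ and equals $1$ for $t\geq2$. Consider the following functions on $C$:
\[ a_j(s,t)=\frac{\rho_1(s)+\dots+\rho_j(s)}{N},\qquad \tilde a_j(s,t)=a_{j-1}(s,t)+\frac{\rho_j(s)\,\theta(t)}{N}. \]
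Note that $a_0=0$ and $a_{nN}=1$. We define $\bar u(s,t)$ to be the germ at $v(s,t)$ of
\[
\begin{cases}
a_0&\text{if }t\leq0,\\
\tilde a_j&\text{if }t_j-2\eta\leq t\leq t_j-\eta,\\
a_j&\text{if }t_j-\eta\leq t\leq t_j+2\eta,\\
a_{nN}&\text{if }t\geq1.
\end{cases}
\]
These germs agree where two cases meet. Indeed, at $t=t_j-2\eta$ the point $v(s,t)=(s,t)$ has height less than $1$, so $\tilde a_j=a_{j-1}$ near it. At $t=t_j-\eta$, either $s\notin\supp\rho_j$, or $\chi_j(s)=1$ and $v(s,t)$ has height $t+2>2$. In both cases $\tilde a_j=a_j$ near $v(s,t)$. Thus $\bar u$ is well defined. It is continuous on each of finitely many closed sets covering $C$, so it is a lift of $v$, and it satisfies (4).

\pfstep{The estimate}
Write $j=\mu n+\nu$ with $0\leq\mu<N$ and $1\leq\nu\leq n$. Since $\rho_1+\dots+\rho_n=1$,
\[ a_j=\frac{\mu}{N}+\frac{\rho_1+\dots+\rho_\nu}{N},\qquad \tilde a_j=\frac{\mu}{N}+\frac{\rho_1+\dots+\rho_{\nu-1}+\rho_\nu\theta}{N}. \]
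The numerators of the last fractions range over $2n$ functions that do not depend on $N$. Their $r$-jets are bounded on the compact set $S\times[-2,3]$, which contains $v(S\times[0,1])$. For large $N$, the lift $\bar u$ therefore satisfies (5), with $c=\mu/N$ over $S\times\overline{I_j}$.

\pfstep{Shrinking the membranes}
Identify each $Q_j$ with $\R^m$ in such a way that the origin is not in $T$. Multiply the radial vector field of $\R^m$ by a compactly supported function that equals $1$ on a ball around the origin containing $D_j$. Together these fields define a flow $h_\lambda$ on $C$, supported in the boxes, with $h_\lambda^{-1}(D_j)=e^{-\lambda}D_j$ for $\lambda\geq0$. As $T$ is closed, these sets miss $T$ for large $\lambda$. For such a $\lambda$ we set
\[ w=v\circ h_\lambda,\qquad u=\bar u\circ h_\lambda. \]
The membranes of $w$ are the sets $h_\lambda^{-1}(D_j)$, which gives (2). We have $\RD(w)=\RD(v)\circ dh_\lambda$, and both factors are homotopic to the identity with support in the boxes, which gives (1). Properties (3), (4) and (5) hold because $h_\lambda$ preserves each box and is the identity elsewhere.
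\end{proof}

\section{Wrinkling a section of jet space}\label{sec:proof}

We now apply Lemma~\ref{lem:jump} along the level sets of one function, and then prove Theorem~\ref{thm:main} by treating the coefficients of $F$ one after another. We fix the neighborhood $\SU$ of the diagonal and a norm on $J^r(M,\R)$.

\subsection{Flattening one function}

Let $T\subset M$ be closed and nowhere dense. We call a wrinkled submersion $g:M\to M$ \textbf{admissible} if its graph lies in $\SU$ and its membranes miss $T$. We then always regularize so close to the membranes that $\RD(g)=dg$ near $T$.

\begin{proposition}\label{prop:flatten}
Let $\phi:M\to\R$ have compact support. Let $\eps>0$ be such that $(\Z+\frac12)\eps$ consists of regular values of $\phi$, and assume that $S=\phi^{-1}((\Z+\frac12)\eps)$ is contained in $T$. Given an admissible $g$, there are a smooth map $w:M\to M$ and a real-valued lift $u$ of $g\circ w$ such that:
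\begin{enumerate}
\item $g\circ w$ is admissible, and $|p_ru(x)-\phi(x)|<\eps$ for all $x\in M$;
\item $w=\id$ near the membranes of $g$, and outside $\supp\phi$ we have $w=\id$ and $u=0$;
\item $\RD(g\circ w)$ and $\RD(g)$ are joined by a homotopy of formal submersions that is stationary outside $\supp\phi$.
\end{enumerate}
\end{proposition}
In (1), the number $\phi(x)$ stands for the jet of a constant function at the point $g(w(x))$.
\begin{proof}
The set $S$ is a compact hypersurface without boundary. Take a tubular neighborhood $C\cong S\times\R$ on which $\partial_t\phi>0$, and an open cover $\SB$ of $S$. If $C$ is thin enough and $\SB$ is fine enough, then:
\begin{itemize}
\item $C$ misses the membranes of $g$, and on $C$ we have $\RD(g)=dg$ and $|\phi(s,t)-\phi(s,0)|<\eps/4$;
\item for each $B\in\SB$, the map $g$ embeds $B\times\R$, and $(x,g(x'))\in\SU$ for all $x,x'\in B\times\R$.
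\end{itemize}
For the second item, note that each point of the compact set $S$ has a neighborhood in $M$ with the two properties required of $B\times\R$. The first item implies that $C\subset\supp\phi$.

The local diffeomorphism $g|_C$ identifies germs and jets at $x\in C$ with germs and jets at $g(x)$. We denote this identification by $g_*$ and use it to pull back our norm to $J^r(C,\R)$. Apply Lemma~\ref{lem:jump} with this norm, the set $T\cap C$ and $\delta=1/4$. We obtain a map $w$, which we extend to $M$ by the identity, and a lift $u_0$ of $w|_C$.

\pfstep{The map}
Outside $S\times[0,1]$ we have $g\circ w=g$, so the old wrinkles are unchanged. On $C$, the map $g\circ w$ is $w$ followed by a local diffeomorphism. By Lemma~\ref{lem:jump}(3), this local diffeomorphism embeds a neighborhood of $w(D)$ for each membrane $D$ of $w$. Hence $g\circ w$ has a wrinkle at each such $D$ and is regular on the rest of $C$. The same property shows that the graph of $g\circ w$ lies in $\SU$. The new membranes miss $T$ and the old membranes, so $g\circ w$ is admissible. Finally, $\RD(g\circ w)=\RD(g)\circ\RD(w)$, so (3) follows from Lemma~\ref{lem:jump}(1).

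\pfstep{The lift}
For $x\notin S$, let $\bar\phi(x)$ be the integer multiple of $\eps$ nearest to $\phi(x)$. This function is locally constant and vanishes outside $\supp\phi$. On $C$ it equals $\phi(s,0)\pm\eps/2$ for $\pm t>0$, and $\phi(s,0)$ is locally constant in $s$. Define a germ at $g(w(x))$ by
\[ u(x)=\begin{cases}
\text{the constant }\bar\phi(x)&\text{if }x\notin S\times[0,1],\\
\phi(s,0)+\eps\bigl(g_*u_0(x)-\tfrac12\bigr)&\text{if }x=(s,t)\in C.
\end{cases} \]
The two formulas define lifts on open sets covering $M$, and they agree on the overlap by Lemma~\ref{lem:jump}(4). In the first case $|p_ru(x)-\phi(x)|\leq\eps/2$. In the second, with $c$ as in Lemma~\ref{lem:jump}(5),
\[ |p_ru(x)-\phi(x)|\leq|\phi(s,0)-\phi(x)|+\eps\,|p_ru_0(x)-c|+\eps\,|c-\tfrac12|<\frac\eps4+\frac\eps4+\frac\eps2=\eps.\qedhere \]
\end{proof}

\subsection{Summing the terms}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
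By Lemma~\ref{lem:lift}, it suffices to find a wrinkled submersion $g$ satisfying (b) and (c), and a lift $G$ of it satisfying (a).

\pfstep{Passing to a linear bundle}
An embedding of the total space of $\Psi$ in $\R^q$ realizes $\Psi$ as a submanifold of $M\times\R^q$ over $M$. The normal spaces to the fibers $\Psi_x\subset\R^q$ give a tubular neighborhood $O$ of $\Psi$, with a retraction $\pi:O\to\Psi$ over $M$. Composition with $\pi$ sends germs and jets of sections of $O$ continuously to germs and jets of sections of $\Psi$. It preserves base points and fixes $F$. Replacing $\SN$ by its preimage, we may therefore assume that $\Psi=M\times\R^q$.

Now $J^r\Psi$ is a vector bundle. Fix a norm on it and a continuous function $\eps:M\to(0,\infty)$ such that, for every $y$, the set $\SN$ contains the ball of radius $\eps(y)$ around $F(y)$ in the fiber over $y$.

\pfstep{Decomposing the section}
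We can write
\begin{equation}\label{eq:decomposition}
F=\sum_{i\geq1}\phi_i\,j^rf_i,
\end{equation}
where $\phi_i:M\to\R$ and $f_i:M\to\R^q$ have compact support, and the sets $\supp\phi_i$ form a locally finite family. Indeed, a partition of unity reduces this to the case where $F$ has compact support in a chart. Over the chart, the $r$-jets of the $\R^q$-valued monomials of degree at most $r$ form a frame of $J^r\Psi$. We let the $\phi_i$ be the coefficients of $F$ in this frame, and the $f_i$ be the monomials multiplied by a cutoff function that equals $1$ near $\supp F$.

\pfstep{Choosing the level sets}
For a germ of a function $a$ at $y$, the difference
\[ j^r_y(af_i)-\phi_i(y)\,j^r_yf_i=j^r_y\bigl((a-\phi_i(y))f_i\bigr) \]
depends linearly on the jet $j^r_ya-\phi_i(y)$, through a bundle map that vanishes outside the compact set $\supp f_i$. Hence every sufficiently small $\eps_i>0$ satisfies, for all $y$ and $a$,
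\begin{equation}\label{eq:leibniz}
|j^r_ya-\phi_i(y)|<2\eps_i\quad\Longrightarrow\quad|j^r_y(af_i)-\phi_i(y)\,j^r_yf_i|<2^{-i}\eps(y).
\end{equation}
By Sard's theorem we can choose such an $\eps_i$ for which $(\Z+\frac12)\eps_i$ consists of regular values of $\phi_i$. The set
\[ T=\bigcup_i\phi_i^{-1}\bigl((\Z+\tfrac12)\eps_i\bigr) \]
is a locally finite union of compact hypersurfaces, so it is closed and nowhere dense. Using local finiteness again, we shrink $\SU$ so that
\begin{equation}\label{eq:oscillation}
|\phi_i(x)-\phi_i(y)|<\eps_i\qquad\text{for all }(x,y)\in\SU\text{ and all }i.
\end{equation}

\pfstep{The induction}
Let $F^{(i)}$ be the sum of the first $i$ terms of \eqref{eq:decomposition}. We construct admissible maps $g_i$ with $\R^q$-valued lifts $G_i$ such that
\begin{equation}\label{eq:induction}
|p_rG_i(x)-F^{(i)}(g_i(x))|\leq(1-2^{-i})\,\eps(g_i(x))\qquad\text{for all }x\in M.
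\end{equation}
Start with $g_0=\id$ and $G_0=0$. For $i\geq1$, apply Proposition~\ref{prop:flatten} to $\phi_i$, $\eps_i$ and $g_{i-1}$. With the resulting $w$ and $u$, put
\[ g_i=g_{i-1}\circ w,\qquad G_i=G_{i-1}\circ w+u\cdot[f_i]_{g_i}. \]
Both summands are lifts of the admissible map $g_i$. Let $y=g_i(x)$. By \eqref{eq:induction} for $i-1$, applied at the point $w(x)$, the jet of the first summand is within $(1-2^{-i+1})\eps(y)$ of $F^{(i-1)}(y)$. By Proposition~\ref{prop:flatten}(1) and \eqref{eq:oscillation} we have $|p_ru(x)-\phi_i(y)|<2\eps_i$. So, by \eqref{eq:leibniz}, the jet of the second summand is within $2^{-i}\eps(y)$ of $\phi_i(y)\,j^r_yf_i$. This proves \eqref{eq:induction} for $i$.

\pfstep{Conclusion}
The $i$th step changes the map and its lift only over $\supp\phi_i$. Near any compact set, the sequences $g_i$ and $G_i$ are thus eventually constant. Their limits are a smooth map $g$ and a lift $G$ of it. Each step keeps the earlier wrinkles and adds disjoint ones inside $\supp\phi_i$, so $g$ is a wrinkled submersion. It satisfies (b) because all the $g_i$ do, and \eqref{eq:induction} gives (a).

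For (c), run the homotopy from $\RD(g_{i-1})$ to $\RD(g_i)$ during the time interval $[1-2^{-i+1},1-2^{-i}]$. Near any point only finitely many of these homotopies are non-stationary. They therefore concatenate to a homotopy from $j^1(\id)$ to $\RD(g)$.
\end{proof}

\begin{remark}
We may enlarge $T$, so the membranes can be made to miss any given closed nowhere dense set. This also covers manifolds with boundary. Let $e:M\to\operatorname{int}M$ be a small push along a collar, and carry out the proof on $\operatorname{int}M$ with $e(\partial M)\subset T$. Then $G\circ e$ is the required map.
\end{remark}

\section{Wrinkling in families}\label{sec:families}

The same construction proves Theorem~\ref{thm:param}, with the parameter treated as part of the variable $s$. In this section jets are taken along $M$. That is, $p_r$ sends a germ at $(y,k)$ to the $r$-jet at $y$ of its restriction to $M\times\{k\}$. A fibered wrinkled submersion $g$ of $M\times K$ is \textbf{admissible} if the graph of every $g_k$ lies in $\SU$ and the membranes of $g$ miss $T\times K$.

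\begin{proposition}\label{prop:flattenFibered}
Let $K$ be a closed manifold, and let $V,V'\subset K$ be open sets with $\overline V\subset V'$. Let $\phi$, $\eps$, $S$ and $T$ be as in Proposition~\ref{prop:flatten}. Given an admissible $g$, there are a fibered map $w$ of $M\times K$ and a real-valued lift $u$ of $(g\circ w)|_{M\times V}$ such that:
\begin{enumerate}
\item $g\circ w$ is admissible, and $|p_ru(x,k)-\phi(x)|<\eps$ on $M\times V$;
\item $w=\id$ near the membranes of $g$ and outside $\supp\phi\times V'$, and $u(x,k)=0$ if $x\notin\supp\phi$;
\item $\RD(g\circ w)$ and $\RD(g)$ are joined by a homotopy of fibered formal submersions that is stationary outside $\supp\phi\times V'$.
\end{enumerate}
\end{proposition}
\begin{proof}
We follow the proofs of Lemma~\ref{lem:jump} and Proposition~\ref{prop:flatten} for the compact hypersurface $S\times K$, its collar $C\times K$, the set $T\times K$, and the function $(x,k)\mapsto\phi(x)$. Two of the choices in Lemma~\ref{lem:jump} have to be adapted.

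\pfstep{The charts}
We take each $B_j$ to be a product $B_j'\times B_j''$ of a chart of $S$ and a chart of $V'$. We ask only that the unit balls of the $B_j$ cover the compact set $S\times\overline V$, and that $\rho_1+\dots+\rho_n=1$ there. The coordinates of $B_j''$ are among the variables $s$ of Lemma~\ref{lem:model}, which the model coordinates merely rescale. Hence $v$ is a fibered wrinkled submersion, and the linear homotopy of $\RD(v)$ is fibered. The identity $\rho_1+\dots+\rho_n=1$ enters only in the definition and estimate of $\bar u$, and these remain valid over $V$.

\pfstep{The flow}
We have $Q_j=(B_j'\times I_j)\times B_j''$. Identify the first factor with $\R^m$ so that the origin is not in $T$, and take the radial vector field of this factor. Multiply it by a compactly supported function on $Q_j\cong\R^m\times\R^{\dim K}$ that equals $1$ on a ball around the origin containing $D_j$. The resulting flow is fibered, and $h_\lambda^{-1}$ acts on $D_j$ by $(x,k)\mapsto(e^{-\lambda}x,k)$. For large $\lambda$ it moves $D_j$ off $T\times K$.

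\smallskip
The map $w=v\circ h_\lambda$ and the homotopy of $\RD(w)$ are now fibered and supported in the boxes $Q_j\subset C\times V'$. On $C\times K$ the map $g$ is a fibered local diffeomorphism, so $g_*$ acts on jets along $M$. Following a fibered wrinkle by a fibered embedding gives a fibered wrinkle. The proof of Proposition~\ref{prop:flatten} therefore applies as written, with $u$ defined over $M\times V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:param}]
As before, we may assume that $\Psi=M\times\R^q$. We subtract $j^rF^0_k$ from $F_k$ and translate $\SN$ accordingly; adding $[F^0]_g$ to the final lift undoes this. So we may assume that $F$ vanishes near $L$, and we need $g=\id$ and $G=0$ there.

We may also assume that $K$ is closed. Otherwise, extend $F$ smoothly over the double of $K$, multiplying by a cutoff function so that it still vanishes near $L$. Add to $\SN$ all points lying over the complement of $K$, and restrict to $K$ at the end.

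The argument for \eqref{eq:decomposition} gives $F_k=\sum_i\Phi_i(\cdot,k)\,j^rf_i$, where the sets $\supp\Phi_i$ are compact, miss $L$, and have locally finite projections to $M$. Let $\{\psi_l\}$ be a finite partition of unity on $K$, with points $k_l\in\supp\psi_l$. If it is fine enough, depending on $i$, then $\sum_l\psi_l(k)\Phi_i(x,k_l)$ is uniformly as close to $\Phi_i$ as we wish, and the support of each summand misses $L$. Since $\SN$ is open, we can replace each $\Phi_i$ by such a sum while keeping the family in $\SN$. After renumbering,
\[ F_k=\sum_{i\geq1}\psi_i(k)\,\phi_i\,j^rf_i, \]
where $0\leq\psi_i\leq1$, the sets $\supp\phi_i$ are compact and locally finite, and $\supp\phi_i\times\supp\psi_i$ misses $L$. Choose open sets $V_i\supset\supp\psi_i$ and $V_i'\supset\overline{V_i}$ such that $P_i=\supp\phi_i\times\overline{V_i'}$ still misses $L$.

As $K$ is compact, a single function $\eps:M\to(0,\infty)$ serves for all the $F_k$. Choose $\eps_i$ and $T$, and shrink $\SU$, as in the proof of Theorem~\ref{thm:main}. We run the same induction, using Proposition~\ref{prop:flattenFibered} with $V_i$ and $V_i'$, and setting
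\[ g_i=g_{i-1}\circ w,\qquad G_i=G_{i-1}\circ w+u\cdot[\psi_if_i]_{g_i}. \]
The last term is defined on $M\times V_i$ and vanishes for $k\notin\supp\psi_i$, so it extends by zero to a lift of $g_i$. On each slice, the error in \eqref{eq:leibniz} is multiplied by the constant $\psi_i(k)\leq1$. Hence \eqref{eq:induction} holds for every $k$.

Passing to the limit as before, we obtain a fibered wrinkled submersion $g$ satisfying (b), a lift $G$ with $(p_rG_k(x),k)\in\SN$, and a fibered homotopy from the identity to $\RD(g)$. By the fibered form of Lemma~\ref{lem:lift}, the lift $G$ is a fibered wrinkled submersion. The set $\bigcup_iP_i$ is closed and misses $L$. Outside it we have $g=\id$ and $G=0$, and the homotopy is stationary. This proves (a), and restricting the homotopy to $TM$ proves (c).
\end{proof}

\end{document}
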